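\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\rl}{R_\ell}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{A short proof that multicolor list Ramsey numbers grow exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox, He, Luo, and Xu bounded the $k$-color list Ramsey number of an $r$-uniform hypergraph $H$ from below by $c_r(1-\pi(H))^{-k/(r-1)}$, where $\pi(H)$ is the Tur\'an density. Their proof combines the Lov\'asz Local Lemma, supersaturation, and Zykov symmetrization. We give a self-contained proof consisting of two extremal choices and a union bound. It also improves the constant $c_r$, and its graph case confirms a conjecture from their paper.
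\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be an $r$-uniform hypergraph, or \emph{$r$-graph}, with $r\ge2$. Suppose that every edge $f$ of the complete $r$-graph $K_n^{(r)}$ carries a list $L(f)$ of $k$ colors. An \emph{$L$-coloring} selects one color from each list. The \emph{list Ramsey number} $\rl(H,k)$ is the least $n$ for which the lists can be chosen so that no $L$-coloring avoids a monochromatic copy of $H$. Identical lists give the ordinary Ramsey problem, so $\rl(H,k)$ is finite.

The growth of $\rl(H,k)$ in $k$ is governed by the \emph{Tur\'an density} $\pi(H)$, the limit as $N\to\infty$ of the largest edge density of an $H$-free $r$-graph on $N$ vertices. Alon, Buci\'c, Kalvari, Kuperwasser, and Szab\'o~\cite{ABKKS} began the systematic study of list Ramsey numbers. For $r$-partite $H$ the growth is at most polynomial, and for every other $H$ they placed $\rl(H,k)$ between $e^{\Omega(\sqrt k)}$ and $e^{O(k)}$. The gap was closed by the following theorem.

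\begin{thm}[{Fox, He, Luo, and Xu \cite[Theorem 2]{FHLX}}]\label{thm:main}
Let $c_r=((r-2)!/e)^{1/(r-1)}$. For every $k\ge1$ and every $r$-graph $H$ that is not $r$-partite,
\[
\rl(H,k)\ge c_r\,(1-\pi(H))^{-k/(r-1)}.
\]
\end{thm}

Such an $H$ is contained in no $r$-partite $r$-graph, so $\pi(H)\ge r!/r^r>0$ and the bound is exponential in $k$.

The proof in \cite{FHLX} uses supersaturation to find a dense $r$-graph $G$ admitting no homomorphism from $H$, and Zykov symmetrization to give $G$ large minimum degree. It then takes a random map into $G$ for each color and applies a version of the Lov\'asz Local Lemma with a directed dependency graph. We prove Theorem~\ref{thm:main} without these three tools, using nothing about $H$-free $r$-graphs beyond the definition of $\pi(H)$.

Our starting point is to add the vertices one at a time, so that the union bound runs only over the edges at the new vertex. For graphs this can be done greedily. The next proposition is not needed for Theorem~\ref{thm:main}, but it shows the idea.

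\begin{prop}\label{prop:graphs}
Let $s\ge2$ and $n\le s^k$. Whatever lists of size $k$ are given to the edges of $K_n$, there is an $L$-coloring in which every color class is an $s$-colorable graph.
\end{prop}

\begin{proof}
Going through the vertices $v$ in order, we choose a label $\phi_c(v)\in\{1,\dots,s\}$ for each color $c$, so that every edge $uv$ has some $c\in L(uv)$ with $\phi_c(u)\ne\phi_c(v)$. If the labels of $v$ are independent and uniformly random, the requirement fails for a given earlier vertex $u$ with probability $s^{-k}$. There are fewer than $s^k$ earlier vertices, so suitable labels exist. At the end, give each edge $uv$ a color $c$ as above. Then $\phi_c$ properly colors the class of $c$.
\end{proof}

When $r\ge3$, a fixed labeling of the earlier vertices may have no extension. We therefore keep all labels random and consider the probability $P(S)$ that they work for every edge inside a vertex set $S$. A union bound shows that a set maximizing $P(S)/\beta^{|S|}$, for a suitable $\beta<1$, cannot omit any vertex.

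Two ideas are taken from \cite{FHLX}: assigning to each color a random copy of one dense $H$-free $r$-graph, and using its minimum degree to condition on one vertex of an edge. The estimate \eqref{eq:chain} below adapts the counting method of Rosenfeld~\cite{Ros}, as developed for hypergraphs by Wanless and Wood~\cite{WW}, with a maximal choice in place of their induction. That method is itself a relative of the Local Lemma. Lemma~\ref{lem:G} is a form of the standard vertex-deletion argument for passing from density to minimum degree.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:remarks} records the improved constant and two other consequences.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an $r$-graph $H$ with at least one edge, positive integers $n$ and $k$, and a real number $q>1-\pi(H)$. A \emph{non-edge} of an $r$-graph is a set of $r$ vertices that is not an edge.

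\begin{lem}\label{lem:G}
For some $m\ge r$, there is an $H$-free $r$-graph $G$ on $n+m$ vertices in which each vertex lies in at most $q\binom{m}{r-1}$ non-edges.
\end{lem}

\begin{proof}
We have $\binom{n+m}{r}/\binom mr\to1$ as $m\to\infty$. So by the definition of $\pi(H)$, for large $m$ there is an $H$-free $r$-graph $G$ with $n+m$ vertices and fewer than $q\binom mr$ non-edges. Choose such a $G$ with $m\ge0$ as small as possible. Then $\binom mr>0$, so $m\ge r$. By minimality, deleting any vertex leaves at least $q\binom{m-1}{r}$ non-edges. The deleted vertex thus lies in fewer than $q\binom mr-q\binom{m-1}{r}=q\binom{m-1}{r-1}\le q\binom{m}{r-1}$ of them.
\end{proof}

The $n$ spare vertices in $G$ let us use injections instead of arbitrary maps. This is why homomorphisms, and with them supersaturation, never enter the proof.

\begin{lem}\label{lem:color}
Let $\Delta=\binom{n-1}{r-1}$ and $0<\beta<1$. If $\Delta q^k<\beta^{r-2}(1-\beta)$, then for any lists of size $k$ on the edges of $K_n^{(r)}$, some $L$-coloring has no monochromatic copy of $H$.
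\end{lem}

\begin{proof}
Let $V$ be the vertex set of $K_n^{(r)}$, and take $G$ and $m$ from Lemma~\ref{lem:G}. For each color $c$ occurring in the lists, independently choose a uniformly random injection $\phi_c\colon V\to V(G)$. Call an edge $f$ \emph{bad} if $\phi_c(f)$ is a non-edge of $G$ for all $c\in L(f)$. Call $S\subseteq V$ \emph{good} if it contains no bad edge, and let $P(S)$ be the probability that $S$ is good. It suffices to show that $P(V)>0$. Indeed, if $V$ is good, give each edge $f$ a color $c\in L(f)$ with $\phi_c(f)\in E(G)$. Then $\phi_c$ embeds the class of $c$ in $G$, so this class is $H$-free.

First we note that if $T\subseteq V$ meets an edge $f$ in exactly one vertex $u$, then
\begin{equation}\label{eq:one}
\Pr[T\text{ is good and }f\text{ is bad}]\le q^kP(T).
\end{equation}
To see this, condition on the restrictions of all the $\phi_c$ to $T$, which determine whether $T$ is good. The sets $\phi_c(f\setminus\{u\})$ are then independent, and each is a uniformly random $(r-1)$-subset of the at least $m$ vertices of $G$ outside $\phi_c(T)$. At most $q\binom m{r-1}$ of these subsets form a non-edge with $\phi_c(u)$. So each of the $k$ colors in $L(f)$ sends $f$ to a non-edge with probability at most $q$, which gives \eqref{eq:one}.

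Now choose $S\subseteq V$ maximizing $P(S)/\beta^{|S|}$. Since $P(\emptyset)=1$, we have $P(S)>0$, so we are done if $S=V$. Suppose instead that $v\in V\setminus S$. For each of the at most $\Delta$ edges $f$ with $v\in f\subseteq S\cup\{v\}$, obtain $T_f$ from $S$ by deleting all but one of the $r-1$ vertices of $f\cap S$. The choice of $S$ gives
\[
P(S\cup\{v\})\le\beta P(S)\qquad\text{and}\qquad P(T_f)\le\beta^{-(r-2)}P(S).
\]
If $S$ is good and $S\cup\{v\}$ is not, then one of these edges $f$ is bad, while $T_f\subseteq S$ is good. By the union bound and \eqref{eq:one},
\begin{equation}\label{eq:chain}
(1-\beta)P(S)\le P(S)-P(S\cup\{v\})\le\sum_f q^kP(T_f)\le\Delta q^k\beta^{-(r-2)}P(S).
\end{equation}
This contradicts $\Delta q^k<\beta^{r-2}(1-\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=\rl(H,k)$, the conclusion of Lemma~\ref{lem:color} is false, so its hypothesis fails for every $q>1-\pi(H)$. Letting $q\to1-\pi(H)$ gives
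\begin{equation}\label{eq:final}
\binom{n-1}{r-1}(1-\pi(H))^k\ge\beta^{r-2}(1-\beta)\qquad\text{for all }0<\beta<1.
\end{equation}
At $\beta=1-1/r$ the right side equals $\frac{1}{r-1}(1-1/r)^{r-1}>\frac1{e(r-1)}$. As $\binom{n-1}{r-1}\le n^{r-1}/(r-1)!$, we conclude that $n^{r-1}(1-\pi(H))^k>(r-2)!/e=c_r^{r-1}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The constant}
Letting $\beta\to\frac{r-2}{r-1}$ in \eqref{eq:final} and using $\binom{n-1}{r-1}\le(n-1)^{r-1}/(r-1)!$ gives
\[
\rl(H,k)\ge1+\bigl(a_r\,(r-2)!\bigr)^{1/(r-1)}(1-\pi(H))^{-k/(r-1)},
\qquad a_r=\Bigl(\frac{r-2}{r-1}\Bigr)^{r-2},
\]
with $a_2=1$. Since $a_r>1/e$, this improves Theorem~\ref{thm:main} in every uniformity. For triangles it gives $\rl(K_3,k)\ge2^k+1$ in place of $2^k/e$. The base of the exponential is unchanged, and the upper bound from \cite{ABKKS} in this case is $(4+o(1))^k$.

\subsection{Families of graphs}
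For a family $\HH$ of graphs, define $\rl(\HH,k)$ by asking for a monochromatic copy of any member of $\HH$. Let $\HH_s$ consist of all graphs that are not $s$-colorable. Fox, He, Luo, and Xu \cite[Section 3.1]{FHLX} bounded $\rl(\HH_s,k)$ between $s^k/e$ and $s^k+1$ and conjectured that the second value is correct. Proposition~\ref{prop:graphs} confirms this.

\begin{thm}
For all $s\ge2$ and $k\ge1$, we have $\rl(\HH_s,k)=s^k+1$.
\end{thm}

\begin{proof}
The lower bound is Proposition~\ref{prop:graphs}. For the known upper bound, give every edge of $K_n$ the same list. If all $k$ color classes have proper $s$-colorings, these assign distinct vectors in $\{1,\dots,s\}^k$ to the $n$ vertices, so $n\le s^k$.
\end{proof}

\subsection{Hosts of bounded degree}
The proof of Lemma~\ref{lem:color} uses only one property of $K_n^{(r)}$, that no vertex lies in more than $\Delta$ edges. Hence any $r$-graph with lists of size $k$ that force a monochromatic $H$ has maximum degree at least $\frac{a_r}{r-1}(1-\pi(H))^{-k}$. This is the lower bound on list degree Ramsey numbers from \cite[Section 3.2]{FHLX}, with an explicit constant that equals $1$ for graphs.

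\end{document}
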